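\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[font=small,labelfont=bf]{caption}

\title{PSPACE-Completeness of Reversible Deterministic Gadgets\\ from Two Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{claim}{Claim}
\newcommand{\Mark}{\textsc{Mark}}
\newcommand{\Assign}{\textsc{Assign}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Demaine, Hearn, Hendrickson, and Lynch:
  reachability is PSPACE-complete for a signal in a planar network of Switches,
  Reversible Fan-ins, and A/BA Crossovers, for every cyclic order of the
  Switch's ports.
  First, we evaluate a quantified Boolean formula by alternating between two
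  small branching programs, each of which flips one bit that it does not read.
  Second, we join the programs at their roots and let the signal bounce between
  them.
  Third, we draw this network with only two kinds of crossing, and remove both
  by the same rule.
  The proof needs no quantifier gadgets, and assumes only the hardness of QBF.
\end{abstract}

\section{Introduction}

A reversible deterministic system never forgets: its present configuration fixes
both its future and its past. Examples include Langton's ant and the billiard
ball computer of Fredkin and Toffoli \cite{FT82}. Predicting such a system is
often PSPACE-complete, but a hardness proof has to reuse memory without ever
erasing it, and usually has to do so in the plane.

Demaine, Hearn, Hendrickson, and Lynch \cite{DHHL22}, building on Tsukiji and
Hagiwara's analysis of Langton's ant \cite{TH11}, collected both difficulties in
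one theorem. It says that three weak gadgets, connected without crossings,
already make reachability PSPACE-complete. From it they derive hardness of
Deterministic Constraint Logic, billiard balls, and two forms of zero-player
motion planning.

Their proof, the simplest earlier one we know of, reduces from Quantified
Boolean Formulas (QBF) using a chain of eight-port quantifier gadgets. It
verifies the quantifier gadget by tracing the signal through twelve labeled
wires. To remove crossings, it works out a partial order on ten of these wires,
gives four further rules for the other two, and checks each pair of wires
against three traces of up to seventeen steps.

In this paper (Section~\ref{sec:framework}), we prove the same theorem without
a quantifier gadget, and so without any of these checks. The argument has three
steps:
\begin{enumerate}
\item
  In Section~\ref{sec:programs} we evaluate a QBF by alternating between two
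  programs. One reads the variables and flips a `mark'; the other reads the
  marks and flips a variable. Correctness is one induction, in which no gadgets
  appear.
\item
  In Section~\ref{sec:network} we translate the programs into a network, node by
  node. The signal always does the same thing: it descends a program, goes
  around a ring to flip one bit, and climbs back.
\item
  In Section~\ref{sec:planarity} we draw the rings disjointly. Each remaining
  crossing is harmless, either because the programs are acyclic or because they
  do not read what they flip.
\end{enumerate}

Several ingredients are inherited from \cite{TH11,DHHL22}. We try assignments in
their order, and like them we clear memory by running backwards, as Bennett did
\cite{Ben73}. We evaluate clauses as they do, our ring is their `Switch \& Turn'
with several Switches on it, and the idea of orienting crossovers by an order on
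`used' wires is from \cite{DHHL22}. Alternating two involutions is a familiar
description of time-symmetric dynamics \cite{GKM12}, and our two programs
resemble the classical rule for the Gray code and the Chinese rings
\cite[Section~7.2.1.1]{Knu11}. Tests that ignore the bit they govern also appear
in Liu's recent work on PPA \cite{Liu26}. Our contribution is the particular
pair of programs, which takes the recursion out of the wiring, and the uniform
layout that results. We do not use general theorems on reversible simulation,
such as those of \cite{LMT00,Epp23}.

\section{The Framework}\label{sec:framework}

We work in the model of \cite{DHHL22}. A \emph{network} consists of
\emph{gadgets} whose \emph{ports} are paired up by \emph{wires}. It is
\emph{planar} if it can be drawn without crossings, respecting the cyclic order
of each gadget's ports. A single \emph{signal} moves along the wires. On
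entering a gadget at a port $p$, it leaves at a port $q$ determined by $p$ and
the gadget's history; this is the \emph{traversal} $p\to q$. A gadget
\emph{implements} $X=[p_1\to q_1,\dots,p_k\to q_k]$ if it answers the entrances
$p_1,\dots,p_k$ with the exits $q_1,\dots,q_k$, in which case it also implements
each prefix of $X$.

Write $X^{-1}=[q_k\to p_k,\dots,q_1\to p_1]$. Gadgets are \emph{symmetric under
time-reversal}: one that implements $X$ and $Y$ also implements $XX^{-1}Y$.
A network may also contain \emph{$G$ after $X$}, which implements $Y$ whenever
the gadget $G$ implements $XY$.

The \emph{reachability problem} asks whether the signal, entering at a given
starting port, ever arrives at a given target port. As in \cite{DHHL22}, gadgets
are understood to have states that can be stored and updated in polynomial
space. The problem is then in PSPACE: simulate the network for as many steps as
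it has configurations.

\subsection{Required Gadgets}

There are three gadgets.
\begin{itemize}
\item The \emph{Switch} implements $[\text{Test}\to\text{F-Out}]$ and
  $[\text{Set}\to\text{Out},\text{Test}\to\text{T-Out}]$. Fix any cyclic order
  of its five ports.
\item The \emph{Reversible Fan-in} implements $[a\to c]$ and $[b\to c]$.
\item The \emph{A/BA Crossover} implements $[A\to a]$ and $[B\to b,A\to a]$. Its
  ports have cyclic order $A,B,a,b$.
\end{itemize}
Our reduction relies only on what follows from these sequences by prefixes and
time-reversal symmetry. Table~\ref{tab:gadgets} displays them as state diagrams.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.7}
  \begin{tabular}{|l|l|}\hline
    Switch &
    $\circ\xleftarrow{\ \text{Test}\to\text{F-Out}\ }\bullet
     \xrightarrow{\ \text{Set}\to\text{Out}\ }\circ
     \xrightarrow{\ \text{Test}\to\text{T-Out}\ }\circ$\\\hline
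    Reversible Fan-in &
    $\circ\xleftarrow{\ a\to c\ }\bullet\xrightarrow{\ b\to c\ }\circ$\\\hline
    A/BA Crossover &
    $\circ\xleftarrow{\ A\to a\ }\bullet\xrightarrow{\ B\to b\ }\circ
     \xrightarrow{\ A\to a\ }\circ$\\\hline
  \end{tabular}
  \caption{The gadgets, each with default state $\bullet$. Following an arrow
  labeled $p\to q$ backwards is the traversal $q\to p$.}
  \label{tab:gadgets}
\end{table}

Each gadget implements every walk in its diagram that starts at $\bullet$. To
see this formally, cut the walk at its returns to $\bullet$. Each complete piece
is $XX^{-1}$ for some $X$ of the form $[s]$ or $[s,t,t^{-1},t,\dots]$, and an
incomplete last piece is itself such an $X$. Every such $X$ is implemented:
$[s]$ and $[s,t]$ are given, and passing from $X$ to $XX^{-1}$ without its last
traversal doubles the part after $s$. Now join the pieces from last to first by
time-reversal symmetry.

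\subsection{PSPACE-Hardness}

We reduce from QBF: it is PSPACE-complete to decide the truth of
\[
  \Phi=Q_1x_1\cdots Q_nx_n:\phi(x_1,\dots,x_n),
\]
where each $Q_i$ is $\exists$ or $\forall$ and $\phi$ is in conjunctive normal
form \cite{SM73}. We may assume that $\phi$ has at least one clause and no empty
clause.

Let $\phi_i(x_1,\dots,x_i)$ be the truth value of
$Q_{i+1}x_{i+1}\cdots Q_nx_n:\phi$, so that $\phi_n=\phi$ and $\phi_0$ is the
value of $\Phi$. Say that True \emph{settles} $\exists$ and False \emph{settles}
$\forall$. Then
\begin{equation}\label{eq:settle}
  \phi_{i-1}(x_1,\dots,x_{i-1})=
  \begin{cases}
    \phi_i(x_1,\dots,x_{i-1},0)&\text{if this value settles $Q_i$,}\\
    \phi_i(x_1,\dots,x_{i-1},1)&\text{otherwise.}
  \end{cases}
\end{equation}

\subsubsection{Two programs}\label{sec:programs}

We use $2n+2$ bits, all initially $0$: the variables $x=(x_1,\dots,x_n)$, the
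\emph{marks} $m_1,\dots,m_n$, and two bits $\yes$ and $\no$. Run the following
programs alternately forever, beginning with \Mark.
\begin{itemize}
\item \Mark: Flip $m_i$ for the largest $i$ such that $x_i=0$ and $\phi(x)$ does
  not settle $Q_i$. If there is no such $i$, flip $\yes$ or $\no$ according to
  whether $\phi(x)$ is true.
\item \Assign: Flip $x_i$ for the largest $i$ such that $m_i=1$. If there is no
  such $i$, flip $\no$.
\end{itemize}
\Mark\ reads only variables, and \Assign\ reads only marks. Thus
\begin{equation}\label{eq:blind}
  \text{neither program reads a bit that it can flip.}
\end{equation}
In particular, each program is its own inverse.

Give $x_i$ and $m_i$ \emph{level} $i$, and give $\yes$ and $\no$ level $0$. A
\emph{step} is one run of one program, and its level is that of the bit it
flips. For example, on $\forall x_1\exists x_2:x_1\ne x_2$ the first steps flip
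$m_2,x_2,m_1,x_2,m_2,x_1,\yes$.

\begin{claim}
  Let $0\le i\le n$. Suppose that \Mark\ runs next and all bits of level greater
  than $i$ are $0$. Then a step of level at most $i$ eventually occurs. The first
  such step is by \Mark, and at that moment $\phi(x)=\phi_i(x_1,\dots,x_i)$.
\end{claim}

\begin{proof}
  This is immediate for $i=n$. Assume it for some $i\ge1$. To prove it for
  $i-1$, start with $x_i=m_i=0$ as well. By assumption, after a (possibly empty)
  sequence $S$ of steps of level greater than $i$, \Mark\ takes a step of level
  at most $i$ with $\phi(x)=\phi_i(x_1,\dots,x_{i-1},0)$. If this value settles
  $Q_i$, then that step has level less than $i$, and we are done by
  \eqref{eq:settle}.

  Otherwise \Mark\ sets $m_i$ to $1$. This has no effect on steps of level
  greater than $i$, since \Mark\ ignores the marks and \Assign\ obeys the highest
  one. The next $|S|$ steps run the programs of $S$ in reverse order, and each
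  program is its own inverse, so these steps undo $S$. All bits of level greater
  than $i$ are now $0$ again, and \Assign\ runs next, setting $x_i$ to $1$.

  Apply the assumption once more. The next step of level at most $i$ is by
  \Mark, with $\phi(x)=\phi_i(x_1,\dots,x_{i-1},1)$. Its level is less than $i$
  because $x_i=1$, and again we are done by \eqref{eq:settle}.
\end{proof}

Taking $i=0$, the first step of level $0$ is by \Mark, and it flips $\yes$ if
$\Phi$ is true and $\no$ if $\Phi$ is false. In the latter case, since nothing
reads $\no$, the earlier steps are undone as in the proof. Then \Assign\ finds
no mark and flips $\no$ back, and the whole process repeats. So \emph{$\yes$ is
eventually flipped if and only if $\Phi$ is true.}

\subsubsection{The network}\label{sec:network}

Write the two programs as \emph{branching programs}: directed acyclic graphs,
each with one root, in which every inner node reads a bit and has an outgoing
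edge for each value. They share one sink for each bit, and arriving at a sink
means flipping that bit.

\Assign\ reads $m_n,\dots,m_1$ in turn, going to the sink $x_i$ at the first
$m_i=1$, or to $\no$ if there is none. \Mark\ begins with a node for each literal
occurrence in $\phi$. A true literal leads to the next clause, and a false
literal to the next literal of its clause. If the clauses run out, then
$\phi(x)$ is true, and \Mark\ reads the universal variables from last to first,
going to the sink $m_i$ at the first $x_i=0$, or to $\yes$ if there is none. If
the literals of a clause run out, it does the same with the existential
variables and $\no$.

Turn this graph, whose size is linear in that of $\Phi$, into a network as
follows.
\begin{itemize}
\item An inner node becomes a Switch. It is entered at Test, and its edges for
  $0$ and $1$ leave from F-Out and T-Out.
\item The sink for a bit $v$ becomes a Reversible Fan-in after $[a\to c]$, called
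  the \emph{button} of $v$ and entered at $c$. The \emph{ring} of $v$ runs from
  the button's port $a$, through Set and Out of each Switch that reads $v$ (if
  any), to the button's port $b$. See Figure~\ref{fig:ring}.
\item Where $k>1$ edges enter a node, we merge them with a tree of $k-1$
  Reversible Fan-ins, each entered at $a$ or $b$ and left at $c$.
\item The Test ports of the two roots are wired together. We treat the two halves
  of this connection as separate wires, directed away from its \emph{midpoint}.
\end{itemize}
The signal starts at the midpoint, heading for \Mark; that is, the starting port
is the first port in that direction. The target is port $c$ of the button of
$\yes$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[>=stealth,font=\small,
      gadget/.style={draw,fill=white,minimum width=16mm,minimum height=8mm}]
    \draw[very thick] (-1.7,0) rectangle (11.2,-1.6);
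    \node[gadget,rounded corners] at (0,0) {button};
    \node[below] at (1.05,0) {$a$};
    \node[below] at (-1.05,0) {$b$};
    \draw[->] (0,1.3) -- node[right] {$c$} (0,0.4);
    \foreach \x in {3.6,8.3}{
      \node[gadget] at (\x,0) {Switch};
      \node[below] at (\x-1.2,0) {Set};
      \node[below] at (\x+1.2,0) {Out};
      \draw[->] (\x-0.3,0.4) -- node[left] {F-Out} (\x-0.3,1.3);
      \draw[->] (\x+0.3,0.4) -- node[right] {T-Out} (\x+0.3,1.3);
      \draw[->] (\x+2,1.3) -- (\x+2,-1.1) -- (\x,-1.1)
        -- node[left] {Test} (\x,-0.4);
      \draw (\x+2,0) circle (0.15);
    }
  \end{tikzpicture}
  \caption{The ring (thick) of a bit read by two nodes. For this cyclic order
  of ports, Test lies inside the ring, which causes the circled crossings.}
  \label{fig:ring}
\end{figure}

A ring \emph{stores $0$} if its button is after $[a\to c]$ and its Switches are
in their default state. It \emph{stores $1$} if its button is after $[b\to c]$
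and its Switches are after $[\text{Set}\to\text{Out}]$. We maintain that whenever
the signal is at the midpoint, each ring stores its bit and each merging Fan-in
is in its default state. This holds initially. Suppose it holds as the signal
heads for a program $P$.
\begin{enumerate}
\item \emph{Descent.} Each Switch sends the signal along the edge for the stored
  value, and each merging Fan-in passes it on. By acyclicity no gadget is met
  twice. So the signal follows the computation of $P$ to the button of the bit
  $v$ that $P$ flips.
\item \emph{Flip.} By \eqref{eq:blind}, the descent met no Switch on the ring of
  $v$. If $v=0$, the signal therefore takes $c\to a$, then
  $\text{Set}\to\text{Out}$ at each of these Switches, then $b\to c$. If $v=1$,
  it makes the reverse trip. Either way it comes back out of $c$, and the ring
  stores the other value.
\item \emph{Ascent.} The flip touched no gadget traversed in the descent. So the
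  signal retraces the descent, restoring these gadgets, and passes the midpoint
  heading for the other program.
\end{enumerate}
Every gadget follows a walk in its diagram, and the network runs \Mark\ and
\Assign\ alternately. The signal thus reaches the target exactly when $\Phi$ is
true.

\subsubsection{Planarity}\label{sec:planarity}

Direct each ring from $a$ to $b$, and direct the remaining \emph{program wires}
as in the descent. The three phases show that each wire is traversed forwards
and backwards alternately, starting forwards. Call it \emph{used} between a
forward traversal and the next backward one. We need a single rule:
\begin{quote}
  \emph{If wire $f$ is unused whenever wire $e$ is traversed, then a crossing of
  $e$ and $f$ can be replaced by an A/BA Crossover, with $e$ along $B\to b$ and
  $f$ along $A\to a$.}
\end{quote}
Indeed, in Table~\ref{tab:gadgets}, traversals of $e$ then move between the
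Crossover's two middle states, while each use of $f$ is a trip to the adjacent
end state and back.%
\footnote{If the crossing calls for the mirror image of the Crossover and
  reflections are not allowed, use the Crossover after $[B\to b]$ with $e$ along
  $b\to B$. The same argument applies.}

Draw the rings as the boundaries of disjoint rectangles in a row, with all their
gadgets on the top sides, and put the midpoint and the merging Fan-ins above
them. Choose the direction of each ring so that its button's port $c$ faces
outwards. The prescribed cyclic order determines which of the ports Test, T-Out,
and F-Out of a Switch face inwards. Draw the program wires in general position
above the rectangles, except that a wire attached to an inward port crosses the
ring next to that Switch, as in Figure~\ref{fig:ring}. Each wire can be a simple
curve with $O(1)$ segments, so the drawing has polynomially many crossings and
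can be found in polynomial time.

The crossings are of two kinds, and the rule applies to both. Note that the used
program wires always form an initial part of the current descent.
\begin{itemize}
\item \emph{Two program wires cross.} By acyclicity, we can number the program
  wires so that the numbers increase along every descent. Let $e$ be the
  lower-numbered of the two wires, and $f$ the other. While $e$ is traversed, no
  higher-numbered wire is used, so $f$ is unused.
\item \emph{A wire $e$ on the ring of $v$ crosses a program wire $f$.} Then $f$
  is attached to a Switch that reads $v$. The wire $e$ is traversed only when
  $v$ is being flipped, and then by \eqref{eq:blind} the descent avoids that
  Switch, so $f$ is unused.
\end{itemize}
Replacing every crossing gives a planar network in which the signal follows the
same route as before. This completes the reduction and proves the theorem of
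\cite{DHHL22}:

\begin{theorem}\label{thm:main}
  For each fixed cyclic order of the Switch's ports, reachability is
  PSPACE-complete for planar networks whose gadgets are Switches, Reversible
  Fan-ins, and A/BA Crossovers, each possibly after some traversals.
\end{theorem}

\section{Conclusion}

We have proved Theorem~\ref{thm:main} under the original gadget specifications,
so the applications in \cite{DHHL22} follow with their gadget constructions
unchanged. The simulation in Section~\ref{sec:network} and the drawing in
Section~\ref{sec:planarity} use nothing about the two branching programs except
\eqref{eq:blind}. They may therefore be useful for other reversible systems in
which reading a bit locks it.

One question remains about the gadget set. For one cyclic order of the Switch,
the A/BA Crossover can be built from the other two gadgets \cite{DHHL22}. For
which cyclic orders is planar reachability PSPACE-hard with Switches and
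Reversible Fan-ins alone?

\end{document}
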